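# Endpoint Littlewood–Paley–Stein inequalities for general contraction semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Torrea and Zhang characterized martingale type and cotype by $L^p$ inequalities, $1<p<\infty$, for fractional $g$-functions of subordinated symmetric diffusion semigroups. We prove the endpoint $p=1$ of both inequalities, without symmetry, positivity or kernel bounds. Under cotype $q$, the $g$-function is of weak type $(1,1)$ and is controlled in $L^1$ by the Poisson maximal function. Under type $q$, the reverse inequality holds in $L^1$. The constants are linear in the martingale constants and otherwise depend only on the order of differentiation. This determines the growth order left open in Xu's theorem on subordinated regular semigroups. It also extends the Fefferman–Stein description of $H^1$ to every strongly continuous contraction semigroup on $L^1$.

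## 1. Introduction

### Setting

Let $(\Omega,\mu)$ be $\sigma$-finite and let $X\ne0$ be a Banach space with norm $\|\cdot\|$. We write $\|\cdot\|_p$ for scalar and vector-valued $L^p$ norms. Constants $C$ are absolute, and $C_\alpha$ depends only on $\alpha$.

A positive operator $S$ *dominates* $Q$ if $|Qf|\le S|f|$ for all $f$. Then $Q$ extends to functions with values in any Banach space, and $\|Qf\|\le S\|f\|$ a.e. A *regular contraction* is an operator dominated by a positive contraction.

A *regular semigroup on $L^p$* is a strongly continuous semigroup $(T_r)_{r\ge0}$ of regular contractions on $L^p(\Omega)$. Every strongly continuous contraction semigroup on $L^1$ is regular. If it also contracts the $L^\infty$ norm, it is a *Dunford–Schwartz semigroup*, and it is then regular on every $L^p$, $p<\infty$. Symmetric diffusion semigroups are examples.

The subordinated Poisson semigroup is
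$$P_t=\int_0^\infty\phi_t(r)T_r\,dr,\qquad \phi_t(r)=\frac{t}{2\sqrt\pi}\,r^{-3/2}e^{-t^2/4r}.$$
For $\alpha>0$ and an integer $m>\alpha$, put
$$D^\alpha P_t=\frac{(-1)^m}{\Gamma(m-\alpha)}\int_0^\infty \partial_t^mP_{t+s}\,s^{m-\alpha-1}ds,\qquad
g_\alpha^qf=\Big(\int_0^\infty\|t^\alpha D^\alpha P_tf\|^q\frac{dt}t\Big)^{1/q}.$$
Up to a unimodular factor, $D^\alpha$ is the Segovia–Wheeden derivative used in [TZ]. We also put
$$\mathcal Mf=\sup_{t>0}\|P_tf\|,\qquad \mathcal Of=\sup_{s,t>0}\|P_sf-P_tf\|.$$
For $p>1$, $Ff=\lim_{t\to\infty}P_tf$ is the projection onto the fixed space.

The martingale cotype constant $\mathsf c_q(X)$, $2\le q<\infty$, and type constant $\mathsf t_q(X)$, $1<q\le2$, are the least constants such that
$$\sum_{n=1}^N\mathbb E\|d_n\|^q\le \mathsf c_q(X)^q\,\mathbb E\|M_N\|^q,\qquad
\mathbb E\|M_N-M_0\|^q\le \mathsf t_q(X)^q\sum_{n=1}^N\mathbb E\|d_n\|^q$$
for all finite $X$-valued martingales, where $d_n=M_n-M_{n-1}$. Both are at least $1$. Their finiteness is equivalent to Lusin cotype $q$ and Lusin type $q$, respectively [X1].

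### Previous results

Extending [MTX], Torrea and Zhang [TZ, Theorems A and B] treated symmetric diffusion semigroups and $1<p<\infty$. They showed that cotype $q$ is equivalent to $\|g^q_\alpha f\|_p\lesssim\|f\|_p$, and type $q$ to $\|f-Ff\|_p\lesssim\|g^q_\alpha f\|_p$. Xu [X2] later treated the unsubordinated semigroup.

The best general bounds for $P_t$ are also due to Xu [X3, Theorem 1.2]. For every regular semigroup on $L^p$, $1<p<\infty$,
$$\|g_1^qf\|_p\le C\max(p^{1/q},p')\,\mathsf c_q(X)\|f\|_p,\tag{1}$$
$$\|f-Ff\|_p\le C\max\big(p,(p')^{1/q'}\big)\,\mathsf t_q(X)\|g_1^qf\|_p.\tag{2}$$
Both constants blow up as $p\to1$. Three of the four growth orders are optimal [X3, XZ]. The order of (2) as $p\to1$ was left open in [X3, Remark 1.3].

Hong, Xu and Zhang [HXZ] removed the blow-up in (2) for conservative semigroups on $\mathbb R^d$ whose kernels satisfy size and Hölder estimates. Their constants depend on $d$ and on those estimates. Sharp Hilbert-valued forward bounds for unsubordinated symmetric semigroups, $p>1$, are in [LaLL]. (Reverse bounds for the Poisson $g$-function are also the subject of the recent preprint arXiv:2612.05950, whose full text I have not seen.)

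At $p=1$, weak type $(1,1)$ of $g_\alpha^q$ is known on $\mathbb R^d$, with constants depending on $d$ [TZ, Theorem 5.2]. Li, Li and Li [LLL] recently obtained a universal weak $(1,1)$ bound for the Laplacian of a complete Riemannian manifold, when $X=\mathbb R$, $q=2$ and $\alpha=1$. Their result also covers the spatial gradient, which is not considered here. The equivalence $\|\mathcal Mf\|_1\approx\|g_1^2f\|_1$ on $\mathbb R^d$ is due to Fefferman and Stein [FS], with constants depending on $d$.

### New results

**Theorem 1.** Let $X$ have martingale cotype $q$ and let $\alpha>0$. For every Dunford–Schwartz semigroup, every $f\in L^1(\Omega;X)$ and every $\lambda>0$,
$$\lambda\,\mu\{g_\alpha^qf>\lambda\}\le C_\alpha\,\mathsf c_q(X)\|f\|_1 .$$

**Theorem 2.** Let $(T_r)$ be a regular semigroup on $L^p$, let $f\in L^p(\Omega;X)$ and let $\alpha>0$.

(a) If $X$ has martingale cotype $q$ and $1\le p\le2$, then $\|g_\alpha^qf\|_p\le C_\alpha\,\mathsf c_q(X)\|\mathcal Mf\|_p$.

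(b) If $X$ has martingale type $q$ and $1\le p\le q$, then $\|\mathcal Of\|_p\le C_\alpha\,\mathsf t_q(X)\|g_\alpha^qf\|_p$.

**Corollary 3.** Let $X$ have martingale type $q$. For every regular semigroup on $L^p$, $1<p<\infty$,
$$\|f-Ff\|_p\le C_\alpha\,p\,\mathsf t_q(X)\|g_\alpha^qf\|_p .$$

Thus the factor $(p')^{1/q'}$ in (2) can be removed in full generality. For $\alpha=1$, the order $p$ is optimal at both ends. As $p\to\infty$ this is [XZ]. As $p\to1$ it is shown by $T_r=e^{-r}$ on a one-point space.

**Corollary 4.** Let $X$ be a Hilbert space. For every strongly continuous contraction semigroup on $L^1$,
$$C_\alpha^{-1}\|\mathcal Mf\|_1\le\|f\|_1+\|g_\alpha^2f\|_1\le C_\alpha\|\mathcal Mf\|_1 .$$
If $P_tf\to0$ a.e. as $t\to\infty$, the term $\|f\|_1$ can be omitted. In particular, the Fefferman–Stein equivalence on $\mathbb R^d$ holds with dimension-free constants.

The hypotheses on $X$ in Theorem 1 and Corollary 3 are necessary, by [TZ, Theorems C and B]. Theorem 1 follows from Theorem 2(a) and the following endpoint transference principle.

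**Theorem 5.** Let $X,Y$ be Banach spaces, and let $k\in L^1(\mathbb R;\mathcal L(X,Y))$ vanish on $(-\infty,0)$. Suppose that, for all $u$ and all $a>0$,
$$\|k*u\|_{L^2(\mathbb R;Y)}\le B\|u\|_{L^2(\mathbb R;X)},\qquad \int_a^\infty\|k(r+a)-k(r)\|\,dr\le H .$$
Then, for every Dunford–Schwartz semigroup, $Kf=\int_0^\infty k(r)T_rf\,dr$ satisfies
$$\sup_{\lambda>0}\lambda\,\mu\{\|Kf\|_Y>\lambda\}\le(16B+6H)\|f\|_1 .$$

### Methods and credit

For Theorem 2, we write $P_t$ as the midpoint of two regular contractions whose difference is a derivative of the semigroup. This lets us use two-point convexity inequalities directly. The convex functions are constructed as in Pisier's renorming theorem [P] and Burkholder's method. Using truncated square functions as weights goes back to Fefferman–Stein [FS] and Garsia [G]; see Mei [M] for semigroups.

Theorem 5 uses the filling scheme of Chacon and Ornstein [CO], which is related to the obstacle decomposition of [OSS]. We keep track of the time at which each piece is deposited. We then smooth each piece at that time scale, in the spirit of Duong and McIntosh [DM].

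## 2. Preliminaries

**Fractional derivatives.** We use the following facts from [TZ, Section 2 and Proposition 3.1]. Their proofs need only that the semigroup is bounded and strongly continuous.

We have $\|D^\alpha P_tf\|_p\le C_\alpha t^{-\alpha}\|f\|_p$. For integers $m\ge0$, $D^mP_t=(-\partial_t)^mP_t$ and $(D^mP_s)(D^\alpha P_t)=D^{m+\alpha}P_{s+t}$. For $0<\beta<\gamma$,
$$D^\beta P_s=\frac1{\Gamma(\gamma-\beta)}\int_s^\infty(t-s)^{\gamma-\beta-1}D^\gamma P_t\,dt,\qquad
g_\beta^qf\le\frac{\Gamma(\beta)}{\Gamma(\gamma)}\,g^q_\gamma f.\tag{3}$$
The maps $t\mapsto D^\alpha P_tf$, $\alpha\ge0$, are smooth in $L^p(\Omega;X)$. We use versions that are continuous in $t$ at almost every point.

**A dominating semigroup.** Let $|T_r|$ be the least positive operator dominating $T_r$. For $f\ge0$, define
$$\widetilde T_rf=\sup\{|T_{r_1}|\cdots|T_{r_n}|f:\ r_1+\dots+r_n=r\}.$$
This family increases under refinement and is bounded in $L^p$, so it converges in norm. Hence $\widetilde T_r$ is a semigroup of positive contractions dominating $T_r$. It is strongly continuous because
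$$\big\|\widetilde T_rf-|T_rf|\big\|_p^p\le\|f\|_p^p-\|T_rf\|_p^p\to0\qquad(r\to0).$$
Let $S_t=\int_0^\infty\phi_t(r)\widetilde T_r\,dr$ and $S_0=I$. Then $S_t$ dominates $P_t$. Since $\phi_t>0$ and $\widetilde T_r\to I$ strongly, $S_t$ maps strictly positive functions to strictly positive functions.

**Maximal inequalities.** Akcoglu's theorem [A] says that the ergodic maximal function of a positive contraction on $L^p$, $1<p<\infty$, has norm at most $p'$. The same holds in continuous time, by Riemann sums. Since $\phi_t(r)\le Ct^{-2}(1+r/t^2)^{-3/2}$, it follows that
$$\big\|\sup_tS_t|f|\big\|_p\le Cp'\|f\|_p.\tag{4}$$
Apply this to the adjoint semigroup on $L^{p'}$. By duality, for $\nu_k\ge0$ and $r_k\ge0$,
$$\Big\|\sum_kS_{r_k}\nu_k\Big\|_p\le C\Big\|\sum_k\nu_k\Big\|_p\qquad(1\le p\le2).\tag{5}$$
The case $p=1$ is immediate from contractivity.

**Splitting the Poisson operator.** Fix an integer $m\ge1$. The function $s^m\partial_s^m\phi_s(r)$ is $\phi_s(r)$ times a polynomial in $s^2/r$. Also $\phi_{2t}(r)=2e^{-3t^2/4r}\phi_t(r)$. So there is $c_m>0$ with
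$$c_mt^m\big|(\partial_s^m\phi_s)_{s=2t}\big|\le\phi_t .$$
Since $\int\partial_s^m\phi_s\,dr=0$, both functions $\phi_t\pm c_mt^m(\partial_s^m\phi_s)_{s=2t}$ are probability densities. Put
$$\Psi_t=c_mt^mD^mP_{2t},\qquad P_t^\pm=P_t\pm\Psi_t,\qquad S_t^\pm=S_t\pm c_mt^mD^mS_{2t}.$$
Then *$S_t^\pm$ is a positive contraction dominating $P_t^\pm$.* Moreover,
$$S_t^\pm S_s\nu\le S_s\nu+\frac{4t}s\,S_{s/2}\nu\qquad(\nu\ge0,\ s,t>0).\tag{6}$$
To see this, note that $\phi_t/t$ decreases in $t$. Hence
$$S_{s+t}\nu\le(1+t/s)S_s\nu\le S_s\nu+(2t/s)S_{s/2}\nu .$$
With $\tau=t+s/2$, we also have
$$c_mt^m|D^mS_{2\tau}\nu|\le(t/\tau)^mS_\tau\nu\le(2t/s)S_{s/2}\nu .$$
Adding these gives (6).

## 3. Three lemmas

Call $U:X\times[0,\infty)\to[0,\infty)$ a *$q$-gauge* if it has the following properties:

- it is continuous, convex and positively homogeneous of degree $q$;
- it is nondecreasing in the second variable;
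- $U(\zeta x,a)=U(x,a)$ for unimodular scalars $\zeta$.

**Lemma 6.** (a) If $\mathsf c=\mathsf c_q(X)<\infty$, there is a $q$-gauge $\Phi(x)$, independent of the second variable, such that $\Phi(x)\le\|x\|^q$ and
$$\Phi(x)+\mathsf c^{-q}\|h\|^q\le\tfrac12\big(\Phi(x+h)+\Phi(x-h)\big).\tag{7}$$

(b) If $\mathsf t=\mathsf t_q(X)<\infty$, there is a $q$-gauge $U$ such that $U(x,a)\ge a^q$, $U(x,a)=U(x,\max(a,\|x\|))$, and
$$\tfrac12\big(U(x+h,a)+U(x-h,a)\big)\le U(x,a)+(72\mathsf t)^q\|h\|^q.\tag{8}$$

*Proof.* Let $M=(M_n)_{n\le N}$ range over finite dyadic martingales with $M_0=0$. Put $\sigma_n^q=\sum_{j\le n}\|d_j\|^q$ and $\sigma=\sigma_N$.

(a) Define
$$\Phi(x)=\inf_M\mathbb E\big(\|x+M_N\|^q-\mathsf c^{-q}\sigma^q\big).$$
Then $0\le\Phi(x)\le\|x\|^q$, and $\Phi$ is homogeneous and invariant under unimodular scalars. Take a first step $\pm h$ and continue with nearly optimal martingales for $x\pm h$. This gives (7). Being midpoint convex and locally bounded, $\Phi$ is convex and continuous.

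(b) Write $M^*=\max_n\|M_n\|$. We first show, by the usual good-$\lambda$ argument, that
$$\|M^*\|_q\le36\,\mathsf t\|\sigma\|_q.\tag{9}$$
Let $\tau$ be the first $n$ with $\|M_n\|>\lambda$. Since $\sigma_n$ is predictable, the functions $1_{\{\tau<n,\ \mathsf t\sigma_n\le\lambda/6\}}d_n$ are the differences of a martingale $L$. On $\{M^*>3\lambda,\ \mathsf t\sigma\le\lambda/6\}$ we have $L^*>\lambda$. Doob's weak inequality and the type inequality for $L$ give
$$\mathbb P\{M^*>3\lambda,\ \mathsf t\sigma\le\lambda/6\}\le6^{-q}\,\mathbb P\{M^*>\lambda\}.$$
Integration yields $(3^{-q}-6^{-q})\mathbb E(M^*)^q\le(6\mathsf t)^q\mathbb E\sigma^q$, which implies (9).

Now define
$$U(x,a)=\sup_M\mathbb E\Big(\max\big(a,\max_{0\le n\le N}\|x+M_n\|\big)^q-(72\mathsf t)^q\sigma^q\Big).$$
By (9) and $q\le2$, we have $a^q\le U(x,a)\le2\max(a,\|x\|)^q$. The function $U(x,|a|)$ is a locally bounded supremum of convex functions, so it is convex and continuous. Taking a first step $\pm h$ gives (8). The remaining properties follow directly from the definition. ∎

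**Lemma 7.** Let $U$ be a $q$-gauge and $1\le p\le q$.

(a) The function $U(x,a)w^{p-q}$ is jointly convex in $(x,a,w)$ for $w>0$.

(b) Let $S$ be a positive contraction on $L^p$ dominating $Q$. Let $u\in L^p(\Omega;X)$ and $0\le a\in L^p$. If $w,w'\in L^p$ are strictly positive and $Sw\le w'$, then
$$\int U(Qu,Sa)\,(w')^{p-q}\,d\mu\le\int U(u,a)\,w^{p-q}\,d\mu .$$

*Proof.* Put $N=U^{1/q}$. Then $N(x,|a|)$ is a continuous seminorm on the real space $X\oplus\mathbb R$.

(a) The function $(b,w)\mapsto w(b/w)^{q/p}$ is convex, and increasing in $b\ge0$. Substitute $b=N(x,a)$ and take the $p$-th power.

(b) We may assume that $X$ is separable. By Hahn–Banach and the invariance of $N$,
$$N(x,a)=\sup_i\big(|x_i^*(x)|+b_ia\big)$$
for countably many $x_i^*\in X^*$ and $b_i\ge0$. Hence $N(Qu,Sa)\le S[N(u,a)]$.

Define $z\ge0$ by $z^p=U(u,a)w^{p-q}$. We may assume $z\in L^p$. Then $N(u,a)=z^{p/q}w^{1-p/q}$, and Hölder's inequality for the positive operator $S$ gives
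$$N(Qu,Sa)\le(Sz)^{p/q}(w')^{1-p/q}.$$
The left integral is therefore at most $\|Sz\|_p^p\le\|z\|_p^p$. ∎

We remove weights by Hölder's inequality in the form
$$\|b\|_p\le\Big(\int b^qw^{p-q}\Big)^{1/q}\|w\|_p^{1-p/q}\qquad(b\ge0).\tag{10}$$

**Lemma 8.** Suppose that $0\le W(t)\le W_*\in L^p$, that $W(t)$ is nonincreasing in $t$, and that
$$W(t+s)\le S_sW(t)\qquad(s,t>0).\tag{11}$$
Fix $t_0>0$, $\delta>0$ and $n\ge1$, and put $t_k=2^kt_0$. There are strictly positive $\nu_0,\dots,\nu_n\in L^p$ such that
$$\Big\|\sum_k\nu_k\Big\|_p\le2\|W_*\|_p+\delta,\qquad V_k:=\sum_{l=k}^nS_{t_l-t_k}\nu_l\ge W(t_k)\quad(0\le k\le n).$$

*Proof.* Choose a strictly positive $\rho$ with $(n+1)\|\rho\|_p\le\delta$. Put
$$\nu_n=W(t_n)+\rho,\qquad \nu_k=W(t_k)-W(t_{k+2})+\rho\quad(k<n).$$
Telescoping gives the norm bound. We have $V_n\ge W(t_n)$ and $V_k=S_{t_k}V_{k+1}+\nu_k$. If $V_{k+1}\ge W(t_{k+1})$, then (11) gives
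$$S_{t_k}V_{k+1}\ge W(3t_k)\ge W(t_{k+2}).$$
So $V_k\ge W(t_k)$, and downward induction finishes the proof. ∎

## 4. Proof of Theorem 2(a)

By (3), we may assume that $\alpha=m$ is an integer. We may also assume $\mathcal Mf\in L^p$. The function $W(t)=\sup_{s\ge t}\|P_sf\|$ satisfies the hypotheses of Lemma 8, with $W_*=\mathcal Mf$. Take $t_k,\nu_k,V_k$ from that lemma, and define
$$w_k=S_{t_k}V_k=\sum_{l=k}^nS_{t_l}\nu_l,\qquad \varepsilon_k=16\sum_{l=k}^n2^{k-l}S_{t_l/2}\nu_l,$$
$$w_k'=w_k+\varepsilon_k,\qquad \bar w=w_0+\sum_{k=0}^n\varepsilon_k .$$
Then
$$0<w_{k+1}\le w_k'\le\bar w,\qquad \sum_{k<n}(w_k'-w_{k+1})\le\bar w .$$
By (5), $\|\bar w\|_p\le C(\|\mathcal Mf\|_p+\delta)$.

For $\theta\in[2,4]$, put
$$s_k=\theta t_k,\qquad u_k=P_{s_k}f,\qquad \Delta_k=\Psi_{s_k}u_k=c_ms_k^mD^mP_{3s_k}f .$$
We have three relations, the last by (6):
$$P^\pm_{s_k}u_k=u_{k+1}\pm\Delta_k,\qquad \|u_k\|\le W(2t_k)\le w_k,\qquad S_{s_k}^\pm w_k\le w_k'.$$

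Let $\Phi$ and $\mathsf c$ be as in Lemma 6(a), and set $I_k=\int\Phi(u_k)w_k^{p-q}$. Then $0\le I_k\le\|\bar w\|_p^p$. Apply (7), and then Lemma 7(b) for each sign. This gives
$$\int\big(\Phi(u_{k+1})+\mathsf c^{-q}\|\Delta_k\|^q\big)(w_k')^{p-q}\le I_k .$$
Since $\Phi(u_{k+1})\le w_{k+1}^q$, the cost of changing the weight is
$$\Phi(u_{k+1})\big(w_{k+1}^{p-q}-(w_k')^{p-q}\big)\le(q-p)\int_{w_{k+1}}^{w_k'}v^{p-1}dv\le q\,\bar w^{p-1}(w_k'-w_{k+1}).$$
Therefore
$$\mathsf c^{-q}\int\|\Delta_k\|^q\bar w^{p-q}\le I_k-I_{k+1}+q\int\bar w^{p-1}(w_k'-w_{k+1}).$$
Summing over $k<n$ gives
$$\int\sum_{k<n}\|\Delta_k\|^q\,\bar w^{p-q}\le(q+1)\,\mathsf c^q\|\bar w\|_p^p .$$

The weight $\bar w$ does not depend on $\theta$. Integrate against $d\theta/\theta$ over $[2,4]$ and use (10). Since $(q+1)^{1/q}\le2$, we obtain
$$\Big\|\Big(\int_{6t_0}^{6t_n}\|t^mD^mP_tf\|^q\frac{dt}t\Big)^{1/q}\Big\|_p\le C_m\,\mathsf c\,(\|\mathcal Mf\|_p+\delta).$$
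Let $\delta\to0$, then $n\to\infty$, then $t_0\to0$. ∎

## 5. Proof of Theorem 2(b) and the corollaries

By (3), we may assume $\alpha\le1/2$, so that $\alpha q\le1$. Write $g=g_\alpha^qf$ and assume $g\in L^p$. In this section $\Psi_t$, $P_t^\pm$ and $S_t^\pm$ are taken with $m=1$.

**Step 1: the weight.** Put
$$W(t)=\Big(\int_t^\infty r^{\alpha q-1}\|D^\alpha P_rf\|^q\,dr\Big)^{1/q}\le g .$$
Since $\alpha q\le1$,
$$W(t+s)\le\Big(\int_t^\infty r^{\alpha q-1}\|P_sD^\alpha P_rf\|^q\,dr\Big)^{1/q}\le S_sW(t).$$
The last inequality is the domination of $P_s$ by $S_s$, for functions with values in $L^q((t,\infty),r^{\alpha q-1}dr;X)$. So Lemma 8 applies with $W_*=g$. Take $t_k,\nu_k,V_k$ from it. By (5), $\|V_0\|_p\le C(\|g\|_p+\delta)$.

Define
$$h_t=(2t)^\alpha D^\alpha P_{2t}f,\qquad J(t)=\int_\Omega\|h_t\|^q\,W(2t)^{p-q}\,d\mu,$$
where the integrand is $0$ wherever $h_t=0$. Since $\partial_t[W(2t)^q]=-\|h_t\|^q/t$,
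$$\int_0^\infty J(t)\frac{dt}t=\frac qp\|g\|_p^p.\tag{12}$$

**Step 2: a backward recursion.** Start with $y_n=0$ and $a_n=0$. For $k<n$, set
$$y_k=P_{t_k}y_{k+1}+\Psi_{t_k}h_{t_k},\qquad a_k=\max\big(\|y_k\|,\ S_{t_k}a_{k+1}\big).$$
Let $U$ and $\mathsf t$ be as in Lemma 6(b), and put
$$I_k=\int U(y_k,a_k)V_k^{p-q}.$$
Then $I_n=0$. For $k<n$ we have $U(y_k,a_k)=U(y_k,S_{t_k}a_{k+1})$. The triple $(y_k,S_{t_k}a_{k+1},V_k)$ is the midpoint of the two triples
$$\Big(P_{t_k}^\pm(y_{k+1}\pm h_{t_k}),\ \ S_{t_k}^\pm a_{k+1},\ \ S_{t_k}^\pm V_{k+1}+\nu_k\Big).$$
Apply Lemma 7(a), then Lemma 7(b) for each sign, and finally (8). As $V_{k+1}\ge W(2t_k)$, we obtain
$$I_k\le\frac12\sum_\pm\int U(y_{k+1}\pm h_{t_k},a_{k+1})V_{k+1}^{p-q}\le I_{k+1}+(72\mathsf t)^qJ(t_k).$$
Sum over $k$, and use $U(y_0,a_0)\ge a_0^q$ and (10). The function $a_0$ does not depend on $\delta$, so we can let $\delta\to0$:
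$$\|a_0\|_p\le C\mathsf t\Big(\sum_{k<n}J(t_k)\Big)^{1/q}\|g\|_p^{1-p/q}.\tag{13}$$

**Step 3: partial integrals.** Put
$$e_t=P_t\Psi_th_t=c_12^\alpha t^{\alpha+1}D^{\alpha+1}P_{5t}f .$$
The recursions give $P_{t_k}y_k=\sum_{l=k}^{n-1}e_{t_l}$ and $a_0\ge S_{t_k-t_0}\|y_k\|$. Hence
$$\max_k\Big\|\sum_{l=k}^{n-1}e_{t_l}\Big\|\le S_{t_0}a_0 .$$
So every sum of consecutive terms $e_{t_l}$ has norm at most $2S_{t_0}a_0$.

For an interval $I\subset[\varepsilon,2^n\varepsilon]$,
$$\int_Ie_t\frac{dt}t=\int_\varepsilon^{2\varepsilon}\sum_{l<n,\ t_l\in I}e_{t_l}\,\frac{dt_0}{t_0}.$$
Take the supremum over $I$ and then the $L^p$ norm. Use Minkowski's inequality, (13), Hölder's inequality in $t_0$, and (12). The resulting bound $C\mathsf t\|g\|_p$ is independent of $n$ and $\varepsilon$. By monotone convergence and a change of variable,
$$Z:=\sup_{0<a<b<\infty}\Big\|\int_a^bt^{\alpha+1}D^{\alpha+1}P_tf\,\frac{dt}t\Big\|\quad\text{satisfies}\quad\|Z\|_p\le C\mathsf t\|g\|_p .$$

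**Step 4: conclusion.** Take $\beta=1$ and $\gamma=\alpha+1$ in (3), and integrate from $s$ to $s'>s$. This gives
$$P_sf-P_{s'}f=\frac1{\Gamma(\alpha+1)}\int_0^\infty\Big[\Big(1-\frac st\Big)_+^\alpha-\Big(1-\frac{s'}t\Big)_+^\alpha\Big]t^{\alpha+1}D^{\alpha+1}P_tf\,\frac{dt}t.\tag{14}$$
The bracket lies in $[0,1]$, vanishes for $t\le s$, and is $O(1/t)$. So the integral converges absolutely in $L^p(\Omega;X)$.

Truncate the integral at $t=R$. The function $(1-s/t)_+^\alpha$ increases in $t$ from $0$ and is at most $1$. Integration by parts therefore bounds its contribution by $Z$. The same holds for $s'$. Letting $R\to\infty$ gives $\mathcal Of\le2Z/\Gamma(\alpha+1)$. ∎

**Proof of Corollary 3.** For $1<p\le q$, use $\|f-Ff\|\le\mathcal Of$ and Theorem 2(b).

For $p>q$, we use the standard duality argument. Formula (14) holds for every $\alpha>0$, and $D^{\alpha+1}P_t=(D^1P_{t/2})(D^\alpha P_{t/2})$. Thus, for $\varphi\in L^{p'}(\Omega;X^*)$,
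$$|\langle P_sf-P_{s'}f,\varphi\rangle|\le C_\alpha\|g_\alpha^qf\|_p\,\|g_1^{q'}\varphi\|_{p'},$$
where the last $g$-function belongs to the adjoint semigroup. We have $(p')^{1/q'}\le(q')^{1/q'}\le2$, and martingale duality gives $\mathsf c_{q'}(X^*)\le2\mathsf t_q(X)$. So (1) bounds the last factor by $Cp\,\mathsf t_q(X)\|\varphi\|_{p'}$. Let $s\to0$ and $s'\to\infty$, and take the supremum over $\varphi$. ∎

**Proof of Corollary 4.** Here $\mathsf c_2(X)=\mathsf t_2(X)=1$, and
$$\|f\|\le\mathcal Mf\le\|f\|+\mathcal Of\quad\text{a.e.}$$
If $P_tf\to0$ a.e., then also $\mathcal Mf\le\mathcal Of$. Apply Theorem 2 with $p=1$. ∎

## 6. Weak type (1,1)

### Proof of Theorem 5

We may assume $B>0$.

**Step 1: discretization.** Fix $\varepsilon>0$ and put
$$T=T_\varepsilon,\qquad k_n=\int k(r)\big(1-|r/\varepsilon-n|\big)_+\,dr,\qquad K_\varepsilon=\sum_{n\ge0}k_nT^n .$$
Then $k_n=0$ for $n<0$, and $\sum\|k_n\|<\infty$. The second hypothesis gives
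$$\sum_{n>j}\|k_{n+j}-k_n\|\le H\qquad(j\ge0).\tag{15}$$
If $u=\sum_j x_j1_{[j\varepsilon,(j+1)\varepsilon)}$, the mean of $k*u$ over $[n\varepsilon,(n+1)\varepsilon)$ is $\sum_jk_{n-j}x_j$. So convolution with $(k_n)$ has norm at most $B$ from $\ell^2(\mathbb Z;X)$ to $\ell^2(\mathbb Z;Y)$.

By strong continuity, $K_\varepsilon f\to Kf$ in $L^1(\Omega;Y)$ as $\varepsilon\to0$. It therefore suffices to treat $K_\varepsilon$.

The usual strong-type transference gives
$$\|K_\varepsilon u\|_2\le B\|u\|_2\qquad(u\in L^2(\Omega;X)).\tag{16}$$
Indeed, Fendler's dilation theorem for regular semigroups ([Fe]; see also [X3]) gives $T^n=QR^nJ$. Here $J$ and $Q$ are regular contractions to and from another $L^2$ space, on which $R$ and $R^{-1}$ are regular contractions. Their vector-valued extensions commute with the $k_n$, and those of $R$ are isometries. Apply the convolution bound pointwise to $(R^{-j}Ju)_{|j|\le N}$. Integrate its square, divide by $2N+1$, and let $N\to\infty$.

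**Step 2: a kernel estimate.** Put $v_n^j=\frac1{j+1}\sum_{i=0}^jk_{n-i}$. We claim that
$$\sum_{n\ge0}\|(k_{n+j}-v_n^j)x\|\le4B+3H\qquad(j\ge0,\ \|x\|=1).\tag{17}$$
The sum is zero for $j=0$.

Apply the convolution bound to $\frac1{j+1}1_{\{0,\dots,j\}}x$ and use Cauchy–Schwarz. This gives the first inequality below, for any finite $I\subset\mathbb Z$. Averaging (15) gives the second:
$$\sum_{n\in I}\|v_n^jx\|\le B\Big(\frac{\#I}{j+1}\Big)^{1/2},\qquad\sum_{n>2j}\|k_n-v_n^j\|\le H.\tag{18}$$

Let $j\ge1$. Using (18) with $\lfloor(j-1)/2\rfloor$ in place of $j$, we get
$$\sum_{n=j}^{3j}\|k_nx\|\le H+\sqrt6\,B .$$
So the terms $n\le2j$ in (17) contribute at most $H+(\sqrt6+\sqrt2)B\le H+4B$. By (15) and (18), the terms $n>2j$ contribute at most $2H$. This proves (17).

Since $T$ contracts $L^1$, it follows that
$$\Big\|\sum_{n\ge0}(k_{n+j}-v_n^j)T^nu\Big\|_1\le(4B+3H)\|u\|_1.\tag{19}$$
This holds first for $u=1_Ax$, then for simple functions, and then by density for all $u\in L^1(\Omega;X)$.

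**Step 3: the filling scheme.** Fix $f\in L^1(\Omega;X)$ and a level $\ell>0$. Start with $f_0=f$ and $s_{-1}=0$, and define
$$\gamma_n=f_n\min\Big(1,\frac{\ell-s_{n-1}}{\|f_n\|}\Big),\qquad s_n=s_{n-1}+\|\gamma_n\|,$$
$$\rho_n=f_n-\gamma_n,\qquad f_{n+1}=T\rho_n .$$
Here $\gamma_n=0$ where $f_n=0$. In words, each point absorbs mass until it holds the amount $\ell$, and the excess is moved by $T$.

Let $s=\sum_n\|\gamma_n\|\le\ell$ and $E=\{s=\ell\}$. Every $\rho_n$ vanishes off $E$. Since $\|f_n\|=\|\gamma_n\|+\|\rho_n\|$ pointwise, we have $\|f_{n+1}\|_1\le\|f_n\|_1-\|\gamma_n\|_1$. Consequently
$$\|s\|_1\le\|f\|_1,\qquad \mu(E)\le\|f\|_1/\ell,\qquad\|s\|_2^2\le\ell\|f\|_1 .$$
By induction, $T^nf=\rho_n+\sum_{j\le n}T^{n-j}\gamma_j$. Hence, almost everywhere off $E$,
$$K_\varepsilon f=\sum_{j\ge0}\sum_{n\ge0}k_{n+j}T^n\gamma_j=K_\varepsilon G+b,$$
where
$$G=\sum_{j\ge0}\frac1{j+1}\sum_{i=0}^jT^i\gamma_j,\qquad b=\sum_{j\ge0}\sum_{n\ge0}(k_{n+j}-v_n^j)T^n\gamma_j .$$
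All these series converge absolutely in $L^1$.

**Step 4: conclusion.** By (19), $\|b\|_1\le(4B+3H)\|f\|_1$.

Let $S$ be a positive contraction on $L^2$ dominating $T$. For $0\le\varphi\in L^2$, Akcoglu's theorem gives
$$\int\|G\|\,\varphi\le\int s\,\sup_j\frac1{j+1}\sum_{i=0}^j(S^*)^i\varphi\le2\|s\|_2\|\varphi\|_2 .$$
By (16), it follows that $\|K_\varepsilon G\|_2^2\le4B^2\ell\|f\|_1$. Chebyshev's inequality now yields
$$\mu\{\|K_\varepsilon f\|_Y>\lambda\}\le\Big(\frac1\ell+\frac{16B^2\ell}{\lambda^2}+\frac{8B+6H}\lambda\Big)\|f\|_1 .$$
Choose $\ell=\lambda/(4B)$. ∎

### Proof of Theorem 1

By (3), we may assume that $\alpha=m$ is an integer. Let $\psi=(\partial_t^m\phi_t)_{t=1}$, extended by zero to $r\le0$. This function is smooth, and for $r>0$,
$$|\psi(r)|\le C_m(1+r)^{-3/2},\qquad|\psi'(r)|\le C_m(1+r)^{-5/2},\qquad t^m\partial_t^m\phi_t(r)=t^{-2}\psi(r/t^2).$$
For $N>1$, take
$$Y=L^q\big([1/N,N],\tfrac{dt}t;X\big),\qquad (k(r)x)(t)=t^{-2}\psi(r/t^2)\,x .$$
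Then $k\in L^1(\mathbb R;\mathcal L(X,Y))$, and $\|Kf\|_Y$ increases to $g_m^qf$ as $N\to\infty$. It remains to bound $B$ and $H$ independently of $N$.

Apply Theorem 2(a) and (4), with $p=2$, to the translation semigroup $T_ru=u(\cdot-r)$ on $L^2(\mathbb R)$. This gives $B\le C_m\mathsf c_q(X)$.

Next, a change of variable gives
$$\|k'(r)\|\le r^{-2}\Big(\int_0^\infty|v^2\psi'(v)|^q\frac{dv}v\Big)^{1/q}\le C_mr^{-2}.$$
This bound is uniform in $q$, because $v^2\psi'(v)$ is bounded and integrable for $dv/v$. Hence $H\le C_m$. Theorem 5 and monotone convergence complete the proof. ∎
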